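\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\thM}{\mathbf{M}}
\newcommand{\thT}{\mathbf{T}}
\newcommand{\thD}{\mathbf{D}}
\newcommand{\lt}{\mathsf{L}}
\newcommand{\rt}{\mathsf{R}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ueq}{\stackrel{?}{=}}

\title{Undecidability of Medial Unification\\
and the Syntactic Types of Kirchner and Zhang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
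\maketitle

\begin{abstract}
We answer the five questions of Problem~69 in the RTA list of open
problems, posed by Kirchner and Zhang in 1993. The main result is that
unification modulo the \emph{medial law} $(x+y)+(u+v)=(x+u)+(y+v)$ is
undecidable. This holds already for a single equation, with no
constants and with a bounded number of variables. The proof attaches a
polynomial to each term, shows that in a suitable context equality of
these polynomials implies medial equality, and encodes Hilbert's tenth
problem in the lengths of leftmost branches. We also prove that medial
unification is infinitary, that the medial law and three-way
commutativity have infinite \emph{syntactic type}, and that two-sided
distributivity has syntactic type exactly three.
\end{abstract}

\section*{Introduction}

Equational unification \cite{BS01} is the problem of solving equations
between terms modulo a set of identities. It allows a theorem prover or
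a logic programming language to build in those axioms that cannot be
used as terminating rewrite rules. The typical such axioms merely
rearrange their variables, as commutativity and associativity do. They
preserve the size of terms, so that equality and matching can be
decided by exhaustive search. No such argument applies to unification,
where the size of a solution is not known in advance.

One of the oldest axioms of this kind is the \emph{medial law}, also
called entropy or mid-commutativity:
\[
 \thM:\qquad (x+y)+(u+v)=(x+u)+(y+v).
\]
It says that a binary operation is a homomorphism with respect to
itself, and it holds for every weighted mean. Here $+$ is assumed to be
neither associative nor commutative. We shall see that this one
identity makes unification undecidable.

\subsubsection*{Five questions on three theories}

Many unification procedures work by decomposing an equation at the root
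of its two sides. This is possible for the \emph{syntactic} theories
\cite{KK90}, which have a finite presentation in which every equality
can be proved with at most one step at the root. Boudet and Contejean
\cite{BC92} extended the notion by allowing $n$ such steps, and the
least possible $n$ is the \emph{syntactic type} of the theory.

In Problem~69 of the RTA list \cite{RTA}, Kirchner and Zhang ask
whether unification modulo $\thM$ is decidable, what its unification
type is, and what the syntactic type of $\thM$ is. They also ask for
the syntactic type of \emph{three-way commutativity},
\[
 \thT:\qquad
 \begin{array}{l}
 f(x,y,z)=f(x,z,y)=f(y,x,z)=f(y,z,x)=f(z,x,y)=f(z,y,x),\\[2pt]
 f(f(x,y,z),u,x)=f(x,y,f(z,u,x)),
 \end{array}
\]
and for that of \emph{distributivity},\footnote{We take distributivity
to be two-sided, as in Problem~38 of the same list. The one-sided
theory has most general unifiers \cite{TA87} and no collapse axioms,
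and hence it is syntactic by \cite{KK90}.}
\[
 \thD:\qquad x*(y+z)=x*y+x*z,\qquad (x+y)*z=x*z+y*z.
\]
The list records no answer to any of these questions, and we know of
none in the literature. Our answers are the following.

\begin{center}
\begin{tabular}{lll}
\hline\hline
Unification modulo $\thM$ & undecidable & Theorem~\ref{thm:undec}\\
Unification type of $\thM$ & infinitary & Theorem~\ref{thm:type}\\
Syntactic type of $\thM$ & infinite & Theorem~\ref{thm:synM}\\
Syntactic type of $\thT$ & infinite & Theorem~\ref{thm:synT}\\
Syntactic type of $\thD$ & three & Theorem~\ref{thm:synD}\\
\hline\hline
\end{tabular}
\end{center}

\subsubsection*{Arithmetic along the leftmost branch}

A position in a term can be drawn as a path in the square grid, with
one direction for left turns and the other for right turns. The medial
law exchanges the subterms found at the ends of the two paths around a
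unit square. Hence the number of nodes lying over each grid point is an
invariant, which we record as a polynomial in two indeterminates.
Conversely, when enough grid points are occupied, the exchanges around
unit squares can be pasted together to exchange any two subterms over
the same point. This lets us express linear equations between such
polynomials by unification problems.

Without constants, the set of solutions is closed under substitution,
so no equation can prescribe the size of an unknown term. What it can
prescribe is the \emph{difference} between the lengths of two leftmost
branches. These differences are our integers, and we impose addition
and squaring on them by divisibility conditions. The quotients that
witness divisibility have unbounded coefficients, but these grow only
quadratically, and a binary tree has just enough positions with three
right turns to store them.

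\subsubsection*{Counting steps at the root}

To prove that a syntactic type is infinite, we look for a quantity that
only root steps can change, and only slowly. For $\thM$, we build terms
in which quadratically many leaves must cross from the left argument to
the right one, while only linearly many can cross at a time. For
$\thT$, we describe all the ways of rearranging one branch of a
Fibonacci-like term. For $\thD$ we need an upper bound instead, and we
obtain it by classifying the ways in which a product can be written as
a sum.

\subsubsection*{A digression: Earlier work}

Size-preserving theories with an undecidable unification problem have
been known for a long time. Schmidt-Schau{\ss} \cite{SS89} gave a
permutative one, and Narendran and Otto \cite{NO97} gave one whose
axioms only permute variables. Those theories were constructed for the
purpose. Narendran and Otto also showed that solving one equation can
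be decidable while solving a system is not, which is why we take care
to use a single equation.

The algebra of the medial law has been studied in depth by Je\v{z}ek
and Kepka \cite{JK81,JK83}. The polynomial invariants of
Section~\ref{sec:weights} belong to that classical theory, as does the
fact that they do not characterize medial equality in general (see also
\cite{PS81}). We regard that section as preparatory, and prove its
statements in the form that we need.

Linear equations over polynomials were used as a source of undecidable
unification problems by Narendran \cite{Nar96}. The idea of expressing
addition and squaring of exponents through divisibility by powers of
$X-1$ is taken from Dong \cite{Don25}, who applied it to equations in
groups such as $\ints\wr\ints$. The first part of our
Lemma~\ref{lem:tests} is a variant of his lemmas. What we add is a way
of realizing these conditions, together with their quotients, by binary
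trees and by one equation without constants.

For distributivity, Contejean \cite{Con93} discovered that sums of
copies of one term behave, inside a product, like the elements of a
free commutative monoid. The structure of $\thD$ was analysed further
by Schmidt-Schau{\ss} \cite{SS98}, who proved its unification problem
decidable. The algebra in Section~\ref{sec:values} is a self-contained
version of this unique factorization idea. Our contribution there is
the exact count of root steps.

\subsubsection*{Structure of the paper}

Section~\ref{sec:background} contains the definitions and the form of
Hilbert's tenth problem that we use. Section~\ref{sec:weights}
introduces the polynomials of a term. Section~\ref{sec:undec} proves
undecidability, and Section~\ref{sec:type} determines the unification
type. The syntactic types of $\thM$ and $\thT$ are treated in
Section~\ref{sec:infinite}, and that of $\thD$ in
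Section~\ref{sec:dist}. Sections~\ref{sec:threeway} and~\ref{sec:dist}
depend only on Section~\ref{sec:background}.

\section{Background}\label{sec:background}

\subsection{Notation}

Terms are built from the function symbols of the theory at hand and
from \emph{atoms}, which are variables or free constants. Positions are
words, the root being the empty word, and the \emph{depth} of a
position is its length. Two positions are \emph{parallel} if neither is
a prefix of the other. A position of a term $t$ is a \emph{leaf} if it
carries an atom, and is \emph{inner} otherwise. The \emph{height} of
$t$ is the largest depth of a leaf. We write $t|_p$ for the subterm at
$p$, and $t\sigma$ for the result of applying a substitution $\sigma$.

Let $E$ be a set of identities. An \emph{$E$-step} replaces an instance
of one side of an identity of $E$, at some position, by the
corresponding instance of the other side. It is a \emph{root step} if
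that position is the root. An \emph{$E$-proof} of $s=t$ is a sequence
of $E$-steps from $s$ to $t$, and we write $s=_E t$ if there is one.

\subsection{Unification and its type}

A \emph{unification problem} is a finite set of equations $s\ueq t$. It
is \emph{elementary} if all its atoms are variables. An
\emph{$E$-unifier} is a substitution $\sigma$ with
$s\sigma=_E t\sigma$ for each of the equations. A unifier $\theta$ is
an \emph{instance} of $\sigma$ if there is $\rho$ such that
$x\theta=_E x\sigma\rho$ for all variables $x$ of the problem. A set of
unifiers is \emph{complete} if every unifier is an instance of one of
its members, and \emph{minimal} if no member is an instance of another.
The theory is \emph{infinitary} if every problem has a minimal complete
set of unifiers and some problem has no finite complete set.

\subsection{Syntactic type}

A \emph{presentation} of the theory of $E$ is a set $E'$ of identities,
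over the same signature, such that $=_{E'}$ coincides with $=_E$.

\begin{definition}[Syntactic type \cite{BC92}]
The \emph{syntactic type} of a theory is the least $n$ for which there
is a finite presentation $E'$ such that any two equal terms are
connected by an $E'$-proof with at most $n$ root steps. It is
\emph{infinite} if there is no such $n$.
\end{definition}

\begin{lemma}\label{lem:present}
Let $E$ and $E'$ be finite presentations of the same theory. There is a
number $K$ such that every $E'$-step can be replaced by at most $K$
$E$-steps, none of them at the root unless the given step is.
Consequently, the syntactic type is infinite if the number of root
steps needed in $E$-proofs is unbounded.
\end{lemma}

\begin{proof}
Fix an $E$-proof of each identity of $E'$, and let $K$ bound their
lengths. To replace a step, instantiate the corresponding proof and
perform it at the position of the step. An $E'$-proof with $n$ root
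steps thus becomes an $E$-proof with at most $Kn$ root steps.
\end{proof}

\subsection{Diophantine systems}

We use Matiyasevich's theorem \cite{Mat93} in the following form: there
is a polynomial $P(y,x_1,\ldots,x_d)$ with integer coefficients such
that the set
\[
 U=\{c\in\nat \mid P(c,x_1,\ldots,x_d)=0
 \text{ for some } x_1,\ldots,x_d\in\nat\}
\]
is undecidable.

\begin{definition}[System]
A \emph{system} is a finite list of constraints on unknowns
$n_1,\ldots,n_k$, each of one of the forms
\[
 \text{(i) } n_a=c \text{ with } c\in\nat,\qquad
 \text{(ii) } n_a+n_b=n_g,\qquad
 \text{(iii) } n_b=2n_a \text{ and } n_g=n_a^2 .
\]
\end{definition}

\begin{lemma}\label{lem:h10}
From $c\in\nat$ one can compute a system $S_c$ that has a solution in
$\nat$ if $c\in U$, and has no solution in $\ints$ if $c\notin U$. The
numbers of its unknowns and constraints do not depend on $c$.
\end{lemma}

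\begin{proof}
Write $P=P_1-P_2$, where $P_1$ and $P_2$ have natural coefficients.
Take the equations $y=c$ and $P_1=P_2$, and require each $x_i$ to be a
sum of four squares of new unknowns. Introduce an unknown for every
intermediate result. A product $n''=nn'$ is expressed by
$(n+n')^2=n^2+n'^2+n''+n''$, an equality $n=n'$ by $n+0=n'$, and a
squaring by a constraint (iii) whose unknown $n_b$ is new. In an
integer solution the $x_i$ are natural and $P(c,x_1,\ldots,x_d)=0$.
Conversely, by Lagrange's four-square theorem, a natural zero extends
to a natural solution.
\end{proof}

\section{Medial equality via weights}\label{sec:weights}

From here to the end of Section~\ref{sec:synM}, the only function
symbol is $+$, and positions are words over $\{\lt,\rt\}$. Every finite
prefix-closed set of words is the set of inner positions of a term. In
particular, finitely many pairwise parallel words can always be made
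leaves of a term, by taking their proper prefixes as inner positions.

\subsection{The polynomials of a term}

\begin{definition}[Weights]
The \emph{weight} of a word $p$ with $i$ letters $\lt$ and $j$ letters
$\rt$ is the monomial $\wt(p)=\alpha^i\beta^j$ of
$\ints[\alpha,\beta]$. For a term $t$ and an atom $a$ we put
\[
 I(t)=\sum_{p\text{ inner in }t}\wt(p),\qquad
 A_a(t)=\sum_{t|_p=a}\wt(p),\qquad
 A(t)=\sum_a A_a(t).
\]
\end{definition}

Every position other than the root is a child of exactly one inner
position. Hence $I(t)+A(t)=1+(\alpha+\beta)I(t)$, and the right-hand
side is $I(t+t)$. Thus
\begin{equation}\label{eq:leaves}
 A(t)=1+(\alpha+\beta-1)I(t)=I(t+t)-I(t).
\end{equation}
Note also that replacing the subterm $u$ at position $p$ by $u'$ adds
$\wt(p)\,(I(u')-I(u))$ to $I(t)$.

An $\thM$-step at position $w$ exchanges the subterms at $w\lt\rt$ and
$w\rt\lt$. As these two positions have the same weight, we obtain the
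basic invariance property.

\begin{lemma}\label{lem:invariant}
If $s=_\thM t$, then $I(s)=I(t)$, and $A_a(s)=A_a(t)$ for every atom
$a$.
\end{lemma}

\begin{example}
The converse fails. In the term
\[
 ((c+(c+a))+c)+(c+((b+c)+c))
\]
the atoms $a$ and $b$ both occur with weight $\alpha^2\beta^2$, so
exchanging them preserves all the polynomials. But the only possible
$\thM$-step is at the root, and it exchanges two copies of $c$. The
term is therefore $\thM$-equal to no other term.
\end{example}

\subsection{Exchanging subterms}

What is missing in the example is an inner position of weight
$\alpha\beta$. The next lemma shows that subterms of the same weight
can be exchanged when there are no such gaps. We say that a monomial
\emph{occurs} in a polynomial if its coefficient is not zero.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $p$ and $q$ be positions of $t$ with the same weight $\mu$, and
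suppose that every monomial properly dividing $\mu$ occurs in $I(t)$.
Then $t$ is $\thM$-equal to the term obtained by exchanging the
subterms at $p$ and $q$.
\end{lemma}

\begin{proof}
We proceed by induction on the degree of $\mu$. By
Lemma~\ref{lem:invariant}, the hypothesis on $I(t)$ persists under
$\thM$-steps. We may assume $p\neq q$, and then $\alpha\beta$ divides
$\mu$.

Suppose first that the last letters differ, say $p=p'\rt$ and
$q=q'\lt$. Choose an inner position $w$ of weight $\mu/(\alpha\beta)$.
Then $p'$ and $w\lt$ have weight $\mu/\beta$, while $q'$ and $w\rt$
have weight $\mu/\alpha$. These two pairs are disjoint and lie at the
same depth. By induction we can exchange the subterms at $p'$ and
$w\lt$, and then those at $q'$ and $w\rt$. The subterm at $w$ is now
$t|_{p'}+t|_{q'}$. Both its arguments are sums, so an $\thM$-step
applies at $w$, and it exchanges $t|_p$ with $t|_q$. Repeating the two
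earlier exchanges returns everything else to its place.

Suppose next that $p$ and $q$ both end with $\rt$, the remaining case
being symmetric. Let $o$ be the left child of an inner position of
weight $\mu/\alpha$. It has weight $\mu$ and ends with $\lt$. By the
first case we can exchange at $p$ and $o$, then at $q$ and $o$, and
then at $p$ and $o$ again. The net effect is the required exchange.
\end{proof}

We call a polynomial \emph{saturated} if, for some $h$, the monomials
occurring in it are exactly those of degree less than $h$.

\begin{proposition}\label{prop:saturated}
Let $s$ and $t$ be terms whose only atom is a variable $e$. If
$I(s)=I(t)$ and this polynomial is saturated, then $s=_\thM t$.
\end{proposition}

\begin{proof}
Let $h$ be as in the definition. For $d=0,\ldots,h$ we find a term
$s_d=_\thM s$ that has the same inner positions of depth less than $d$
as $t$. Take $s_0=s$. Given $s_d$ with $d<h$, the terms $s_d$ and $t$
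have the same positions of depth $d$. Since $I(s_d)=I(t)$, for each
monomial $\mu$ of degree $d$ equally many positions of weight $\mu$ are
inner in the two terms. Exchanges at depth $d$, which
Lemma~\ref{lem:exchange} allows, make these sets coincide and give
$s_{d+1}$. Neither $s_h$ nor $t$ has an inner position of depth $h$ or
more, so $s_h=t$.
\end{proof}

\section{Undecidability of medial unification}\label{sec:undec}

The reduction passes through an intermediate problem, whose unknowns
are terms but whose equations are between polynomials.

\begin{definition}[Weight equation]
A \emph{weight equation} has the form
\begin{equation}\label{eq:weight}
 c_0\,A(X_0)+\sum_{i=1}^{r}c_i\,\bigl(I(X_i)-I(X_0)\bigr)=0,
\end{equation}
where $c_0,\ldots,c_r\in\ints[\alpha,\beta]$ are not all zero. A
\emph{solution} is a tuple of terms $X_0,\ldots,X_r$ that satisfies it.
\end{definition}

\subsection{From weight equations to unification}

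\begin{proposition}\label{prop:toterms}
From a weight equation~\eqref{eq:weight} one can compute an elementary
equation $s\ueq t$, with at most $r+2$ variables, that has an
$\thM$-unifier if and only if \eqref{eq:weight} has a solution.
\end{proposition}

\begin{proof}
Take variables $x_0,\ldots,x_r$ and $z$. Put $g_0=x_0+x_0$, and
$g_i=x_i$ for $i\geq1$. For a substitution $\sigma$, let
$\Lambda(\sigma)$ be the left-hand side of \eqref{eq:weight} at
$X_i=x_i\sigma$. By \eqref{eq:leaves},
\[
 \Lambda(\sigma)=\sum_{i=0}^{r}c_i\,\bigl(I(g_i\sigma)-I(x_0\sigma)\bigr).
\]

Write each $c_i$ as a sum of monomials with signs, repeating monomials
as necessary. Let $\varepsilon_1\mu_1,\ldots,\varepsilon_N\mu_N$ be all
these summands, where $\varepsilon_j=\pm1$ and the $j$-th summand comes
from $c_{i(j)}$. Choose a word $v_j$ of weight $\mu_j$ and put
\[
 p_j=\lt^{j-1}\,\rt\,\lt^{N-j}\,v_j .
\]
The words $p_j$ are pairwise parallel, and $\wt(p_j)=\gamma\mu_j$ with
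$\gamma=\alpha^{N-1}\beta$. Start from a term in which every $p_j$ is a
leaf and every leaf carries $x_0$. Obtain $s_0$ from it by putting
$g_{i(j)}$ at $p_j$ for all $j$ with $\varepsilon_j=1$, and obtain
$t_0$ by doing this for all $j$ with $\varepsilon_j=-1$ instead. Then
$I(s_0\sigma)-I(t_0\sigma)=\gamma\Lambda(\sigma)$. Finally, let
\[
 s=(z+s_0)+(z+z),\qquad t=(z+t_0)+(z+z),
\]
so that, for every $\sigma$,
\begin{equation}\label{eq:difference}
 I(s\sigma)-I(t\sigma)=\alpha\beta\gamma\,\Lambda(\sigma).
\end{equation}

If $\sigma$ is a unifier, then $\Lambda(\sigma)=0$ by
Lemma~\ref{lem:invariant} and \eqref{eq:difference}, and so
\eqref{eq:weight} has a solution.

Conversely, let $X_0,\ldots,X_r$ be a solution. Replacing all atoms by
one variable $e$ changes neither $I$ nor $A$, so we may assume that $e$
is the only atom. Put $x_i\sigma=X_i$. The variable $z$ does not occur
in $s_0$ or $t_0$. Let $h$ bound the heights of $s_0\sigma$ and
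$t_0\sigma$, and let $z\sigma$ be the complete binary tree of height
$h$ with leaves $e$. By \eqref{eq:difference},
$I(s\sigma)=I(t\sigma)$. All inner positions of $s\sigma$ have depth
less than $h+2$. Moreover, every word $\rt^j\lt^i$ with $i+j<h+2$ is an
inner position of $s\sigma$, because it does not begin with $\lt\rt$.
Hence $I(s\sigma)$ is saturated, and $s\sigma=_\thM t\sigma$ by
Proposition~\ref{prop:saturated}.
\end{proof}

\subsection{From arithmetic to weight equations}

Put $\delta=1-\alpha$. For $n\in\ints$ let
$[n]=(1-\alpha^n)/\delta$, an element of the ring
$\ints[\alpha,\alpha^{-1}]$. For $n\geq0$ it is the polynomial
$1+\alpha+\cdots+\alpha^{n-1}$. To each constraint we assign a
\emph{test} $F$, according to its form:
\[
\begin{array}{lll}
 \text{(i)} & n_a=c: & F=\delta\,([n_a]-[c]),\\[2pt]
 \text{(ii)} & n_a+n_b=n_g: & F=\delta\,([n_a]+[n_b]-[n_g]),\\[2pt]
 \text{(iii)} & n_b=2n_a \text{ and } n_g=n_a^2: &
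   F=2[n_a]-[n_b]-\delta\,[n_g].
\end{array}
\]
We call $W\in\ints[\alpha]$ \emph{small} if, for every $i$, its
coefficient of $\alpha^i$ has absolute value at most $\binom{i+2}{2}$.

\begin{lemma}\label{lem:tests}
Consider a constraint with test $F$, and integer values of its
unknowns.
\begin{enumerate}
\item \textup{(Cf.~\cite{Don25}.)} The constraint holds if and only if
$\delta^2$ divides $F$ in $\ints[\alpha,\alpha^{-1}]$.
\item If it holds and the values are natural, then $F=\delta^2W$ for a
small $W\in\ints[\alpha]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $\delta^2$, every Laurent polynomial is congruent to a unique
$u+v\delta$ with $u,v\in\ints$. The binomial expansion of
$\alpha^n=(1-\delta)^n$ gives $[n]\equiv n-\binom n2\delta$ for all
$n\in\ints$. The three tests are thus congruent to
\[
 (n_a-c)\,\delta,\qquad (n_a+n_b-n_g)\,\delta,\qquad
 (2n_a-n_b)+\Bigl(\tbinom{n_b}{2}-2\tbinom{n_a}{2}-n_g\Bigr)\delta .
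\]
Since $\binom{2n}{2}-2\binom n2=n^2$, point~1 follows.

For point~2 we use the identity $[m]+[n]-[m+n]=\delta\,[m][n]$. For
natural $m$ and $n$, the coefficient of $\alpha^i$ in $[m][n]$ lies
between $0$ and $i+1$. In case (i) we have $W=0$, and in case (ii) we
have $W=[n_a][n_b]$. In case (iii), with $n=n_a$, we have
$W=([n]^2-[n^2])/\delta$. This is a polynomial, since the numerator
vanishes at $\alpha=1$. The coefficient of $\alpha^j$ in the numerator
has absolute value at most $j+1$, and division by $1-\alpha$ takes
partial sums of coefficients. So the coefficient of $\alpha^i$ in $W$
has absolute value at most $1+2+\cdots+(i+1)=\binom{i+2}{2}$.
\end{proof}

Small polynomials can be stored in the difference between two terms.

\begin{lemma}\label{lem:room}
If $W$ is small, there are terms $Y$ and $Y'$ with
$I(Y)-I(Y')=\beta^3W$.
\end{lemma}

\begin{proof}
The words that contain exactly three letters $\rt$ and end with $\rt$
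are pairwise parallel, and $\binom{i+2}{2}$ of them have weight
$\alpha^i\beta^3$. Let $W=\sum_i w_i\alpha^i$. For each $i$ select
$|w_i|$ such words of weight $\alpha^i\beta^3$, and take a term in
which all the selected words are leaves. Obtain $Y$ from it by putting
$e+e$ at the selected words with $w_i>0$, and $Y'$ by putting $e+e$ at
those with $w_i<0$.
\end{proof}

It remains to combine all the tests in one equation. We multiply them
by monomials in $\delta$ and $\beta$ that form a staircase, so that
they cannot interfere with each other.

\begin{proposition}\label{prop:toweights}
From a system $S$ one can compute a weight equation such that:
\begin{enumerate}
\item if $S$ has a solution in $\nat$, then the equation has a
solution;
\item if the equation has a solution, then $S$ has a solution in
$\ints$.
\end{enumerate}
The number of its unknowns depends only on the numbers of unknowns and
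constraints of $S$.
\end{proposition}

\begin{proof}
Let $S$ have unknowns $n_1,\ldots,n_k$ and tests $F_0,\ldots,F_m$. We
use term unknowns $X_0,\ldots,X_k$, and $Y_j,Y'_j$ for $0\leq j\leq m$.
Let $\Phi_j$ be the expression obtained from $F_j$ by replacing each
$[n_a]$, where $n_a$ is an unknown, by $I(X_a)-I(X_0)$, and replacing
the constant $[c]$ in a test of form (i) by $[c]\,A(X_0)$. The equation
is
\begin{equation}\label{eq:staircase}
 \sum_{j=0}^{m}\delta^{2j}\beta^{4(m-j)}
 \Bigl(\beta^3\Phi_j-\delta^2\bigl(I(Y_j)-I(Y'_j)\bigr)\Bigr)=0 .
\end{equation}
It has the form \eqref{eq:weight}, because $I(Y_j)-I(Y'_j)$ is the
difference of $I(Y_j)-I(X_0)$ and $I(Y'_j)-I(X_0)$.

For point~1, take a natural solution of $S$. Let $X_0$ be a variable,
so that $I(X_0)=0$ and $A(X_0)=1$. Let $X_a$ be a term whose inner
positions are the words $\lt^i$ with $i<n_a$, so that $I(X_a)=[n_a]$.
Then $\Phi_j=F_j=\delta^2W_j$ with $W_j$ small, by
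Lemma~\ref{lem:tests}. Lemma~\ref{lem:room} provides $Y_j$ and $Y'_j$
for which the $j$-th summand of \eqref{eq:staircase} vanishes.

For point~2, take any solution of \eqref{eq:staircase} and fix $j$.
Regard $\ints[\alpha,\beta]$ as the polynomial ring in $\delta$ and
$\beta$, and let $J$ be the ideal generated by the monomials
$\delta^{2j+2}$ and $\beta^{4(m-j)+4}$. The summands with index greater
than $j$ are multiples of the first generator, and so is the part of
the $j$-th summand that involves $Y_j$ and $Y'_j$. The summands with
index less than $j$ are multiples of the second generator. Therefore
\[
 \delta^{2j}\beta^{4(m-j)+3}\,\Phi_j\in J .
\]
It follows that the monomials $1$ and $\delta$ do not occur in
$\Phi_j$. In other words, $\delta^2$ divides the polynomial
$\Phi_j|_{\beta=0}$.

Let $\ell_a$ be the depth of the leftmost leaf of $X_a$, and put
$n_a=\ell_a-\ell_0\in\ints$ for $1\leq a\leq k$. Setting $\beta=0$
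discards all positions outside the leftmost branch. Hence
\[
 A(X_0)|_{\beta=0}=\alpha^{\ell_0},\qquad
 \bigl(I(X_a)-I(X_0)\bigr)|_{\beta=0}
 =[\ell_a]-[\ell_0]=\alpha^{\ell_0}[n_a].
\]
Thus $\Phi_j|_{\beta=0}=\alpha^{\ell_0}F_j$, where $F_j$ is evaluated
at these integers. Since $\alpha$ is invertible in
$\ints[\alpha,\alpha^{-1}]$, the test $F_j$ is divisible by $\delta^2$,
and the $j$-th constraint holds by Lemma~\ref{lem:tests}. The integers
$n_a$ do not depend on $j$, so they solve $S$.
\end{proof}

\begin{theorem}[Undecidability]\label{thm:undec}
There is a number $v$ such that it is undecidable whether a single
elementary equation with at most $v$ variables has an $\thM$-unifier.
\end{theorem}

\begin{proof}
Given $c\in\nat$, apply Lemma~\ref{lem:h10},
Proposition~\ref{prop:toweights} and Proposition~\ref{prop:toterms} in
turn. The resulting equation has a unifier if and only if $c\in U$, and
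the number of its variables is bounded independently of $c$.
\end{proof}

Since Lemma~\ref{lem:invariant} treats constants like variables,
unification with free constants is undecidable too. Moreover, the
unifiers constructed above use only one atom, and this gives an
algebraic form of the result.

\begin{corollary}
In every free medial groupoid with at least one generator, solvability
of a single equation without coefficients is undecidable.
\end{corollary}

\begin{remark}
The proof applies to every theory that contains $\thM$ and is satisfied
by the operation $(x,y)\mapsto\alpha x+\beta y$ on
$\ints[\alpha,\beta]$. Such a theory preserves $A$, and hence $I$ by
\eqref{eq:leaves}. This is all that was used in passing from a unifier
to a solution of $S_c$.
\end{remark}

\section{The unification type of the medial law}\label{sec:type}

The existence of minimal complete sets is a general property of
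theories with finite congruence classes \cite{BHS89}. We recall the
short argument for $\thM$.

\begin{lemma}\label{lem:minimal}
Every unification problem has a minimal complete set of
$\thM$-unifiers.
\end{lemma}

\begin{proof}
Restrict all substitutions to the variables of the problem. If $\theta$
is an instance of $\sigma$, then each $x\sigma$ is no larger than
$x\theta$, and its constants occur in $x\theta$. So, up to renaming,
$\theta$ is an instance of only finitely many unifiers. Hence it is an
instance of one that has no strictly more general unifier. Among the
unifiers with this property, choose one from each class of mutual
instances.
\end{proof}

\begin{theorem}\label{thm:type}
The theory $\thM$ is infinitary, with or without free constants. In
particular, the equation $x+y\ueq u+v$ has no finite complete set of
unifiers.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:minimal}, it suffices to prove the second statement.
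For $h\geq2$, let $t$ be the complete binary tree of height $h$ with
distinct variables at its leaves. Let $t'$ be obtained by exchanging
the leaves at $\lt^{h-1}\rt$ and $\rt\lt^{h-1}$. By
Lemma~\ref{lem:exchange}, the substitution $\theta$ with
$(x+y)\theta=t$ and $(u+v)\theta=t'$ is a unifier. Let $c$ be the
variable at $\lt^{h-1}\rt$ in $t$. It occurs once in $x\theta$, at
depth $h-1$. It does not occur in $u\theta$, and it is the only atom
common to $x\theta$ and $v\theta$.

Suppose that $\theta$ is an instance of a unifier $\sigma$ via $\rho$.
By Lemma~\ref{lem:invariant}, $\thM$-equal terms contain each atom
equally often at each depth. So $c$ occurs in $z\rho$ for some variable
$z$ of $x\sigma$. Since $\sigma$ is a unifier, $z$ occurs in $u\sigma$
or in $v\sigma$, and the first is impossible because $c$ is not in
$u\theta$. Every atom of $z\rho$ is therefore common to $x\theta$ and
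$v\theta$. As $c$ occurs only once in $x\theta$, we get $z\rho=c$.
Thus $z$ occurs at depth $h-1$ in $x\sigma$. A complete set must
consequently contain unifiers $\sigma$ with $x\sigma$ of arbitrarily
large height.
\end{proof}

\section{Two theories of infinite syntactic type}\label{sec:infinite}

By Lemma~\ref{lem:present}, in this section it is enough to count root
steps in the presentations given in the Introduction.

\subsection{The medial law}\label{sec:synM}

Fix $n\geq4$. Let $\mathcal{A}$ be the set of words $w\,\rt^{n-2}$,
where $w$ begins with $\lt$ and consists of $n$ letters $\lt$ and two
letters $\rt$. Let $\mathcal{B}$ be obtained from $\mathcal{A}$ by
interchanging $\lt$ and $\rt$. Each of these sets has $\binom{n+1}{2}$
elements, all of weight $\alpha^n\beta^n$. Consider the tree whose
inner positions are
\begin{itemize}
\item the proper prefixes of the words in
$\mathcal{A}\cup\mathcal{B}$, and
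\item the words $\lt^i\rt^j$ with $0\leq i,j\leq n$ and
$(i,j)\neq(n,n)$.
\end{itemize}
The words of $\mathcal{A}\cup\mathcal{B}$ are leaves of this tree. Let
$t_n$ carry the variable $a$ at the leaves in $\mathcal{A}$, and let
$t'_n$ carry $a$ at the leaves in $\mathcal{B}$. In both terms all the
other leaves carry a different variable $b$. The positions
$\lt^i\rt^j$ provide all the proper divisors of $\alpha^n\beta^n$, so
$t_n=_\thM t'_n$ by repeated use of Lemma~\ref{lem:exchange}.

\begin{lemma}\label{lem:narrow}
Let $u=_\thM t_n$ and let $p$ be $\lt\rt$ or $\rt\lt$. Fewer than $4n$
positions of $u$ of weight $\alpha^n\beta^n$ have $p$ as a prefix.
\end{lemma}

\begin{proof}
A prefix of a word in $\mathcal{A}$ that has at least three letters
$\rt$ has $n$ letters $\lt$, and symmetrically for $\mathcal{B}$.
Hence, for $3\leq i,j\leq n-1$, the only inner position of $t_n$ of
weight $\alpha^i\beta^j$ is $\lt^i\rt^j$. By
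Lemma~\ref{lem:invariant}, the term $u$ also has exactly one inner
position of each of these weights.

Let $q$ be a position of $u$ of weight $\alpha^n\beta^n$ that begins
with $p$ and ends with $\rt$. Write $q=q'\,\lt\,\rt^k$ with $k\geq1$.
Then $q'$ is an inner position of weight $\alpha^{n-1}\beta^{n-k}$. If
$k\leq n-3$, it is determined by $k$, and this accounts for at most
$n-3$ positions $q$. Otherwise $q=w\,\rt^{n-2}$, where $w$ has length
$n+2$, begins with $p$, and has exactly one letter $\rt$ among its last
$n$ letters. This accounts for at most $n$ positions. The positions
ending with $\lt$ are counted symmetrically.
\end{proof}

\begin{theorem}\label{thm:synM}
Every $\thM$-proof of $t_n=t'_n$ has at least $(n+1)/8$ root steps.
Hence the syntactic type of $\thM$ is infinite.
\end{theorem}

\begin{proof}
Count the occurrences of $a$ in the left argument of the root. There
are $\binom{n+1}{2}$ in $t_n$ and none in $t'_n$, and a step below the
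root does not change their number. A root step exchanges the subterms
at $\lt\rt$ and $\rt\lt$. Throughout the proof all occurrences of $a$
have weight $\alpha^n\beta^n$, so by Lemma~\ref{lem:narrow} such a step
changes the count by less than $4n$. At least
$\binom{n+1}{2}/(4n)=(n+1)/8$ root steps are therefore needed.
\end{proof}

\subsection{Three-way commutativity}\label{sec:threeway}

Up to the order of arguments, the last axiom of $\thT$ reads
\begin{equation}\label{eq:pivot}
 f(x,u,f(x,y,z))=f(x,y,f(x,u,z)).
\end{equation}
Its two directions differ only by a renaming of variables. All the
axioms of $\thT$ preserve the number of occurrences of each atom.

Let $t$ be a term in which the atom $c$ occurs exactly once. Each inner
position on the path from the root to $c$ has two arguments off that
path. We call the unordered pair of their $\thT$-classes a
\emph{letter}. The sequence of these letters, read from the root, is
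the \emph{$c$-word} of $t$. In letters we write terms for their
classes.

\begin{lemma}\label{lem:moves}
A $\thT$-step either preserves the $c$-word or changes a factor of it
in one of the following ways, for some terms $x$, $y$ and $z$:
\[
\begin{array}{ll}
 \text{swap:} & \{x,y\}\{x,z\}\ \longrightarrow\ \{x,z\}\{x,y\},\\
 \text{merge:} & \{x,y\}\{x,z\}\ \longrightarrow\ \{x,f(x,y,z)\},\\
 \text{cut:} & \{x,f(x,y,z)\}\ \longrightarrow\ \{x,y\}\{x,z\}.
\end{array}
\]
A step below the root preserves the first letter.
\end{lemma}

\begin{proof}
Permutations of arguments, and steps off the path to $c$, preserve the
word. Consider a step \eqref{eq:pivot}, from left to right, at a
position on the path. The atom $c$ is not in the instance of $x$, which
occurs twice. The step is a swap if $c$ is in the instance of $z$, a
merge if it is in that of $y$, and a cut if it is in that of $u$.
Finally, a step below the root preserves the classes of the three
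arguments of the root.
\end{proof}

Take distinct variables $a_0,a_1,a_2,\ldots$ and define
\[
 P_0=a_0,\qquad P_1=a_1,\qquad
 P_{k+1}=f(P_k,P_{k-1},a_{k+1})\quad(k\geq1).
\]
The variable $a_k$ occurs once in $P_k$, and not in $P_j$ for $j<k$.
Hence $P_0,P_1,P_2,\ldots$ and $a_2,a_3,\ldots$ all lie in different
classes. For $k\geq1$ consider the two letters \emph{of index $k$},
\[
 C_k=\{P_k,P_{k-1}\},\qquad B_k=\{P_k,a_{k+1}\},
\]
and define sets of words by
\[
 \mathcal{W}_1=\{C_1\},\qquad
 \mathcal{W}_{k+1}=\{C_{k+1}\}\cup\mathcal{W}_kB_k\cup B_k\mathcal{W}_k .
\]
Thus a word of $\mathcal{W}_n$ is built from one letter $C_k$, with
$k\leq n$, by adding $B_k,\ldots,B_{n-1}$ in this order, each at either
end.

\begin{lemma}\label{lem:words}
For $n\geq1$, the $a_{n+1}$-word of every term that is $\thT$-equal to
$P_{n+1}$ belongs to $\mathcal{W}_n$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $1\leq k<n$, the induction hypothesis has
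the following consequence:
\begin{equation}\label{eq:unique}
 \text{if } P_{k+1}=_\thT f(P_k,y,z), \text{ then }
 \{y,z\}=\{P_{k-1},a_{k+1}\} \text{ as pairs of classes.}
\end{equation}
Indeed, $a_{k+1}$ does not occur in $P_k$, so we may assume that it
occurs in $z$. The $a_{k+1}$-word of $f(P_k,y,z)$ lies in
$\mathcal{W}_k$ and begins with $\{P_k,y\}$. The only word of
$\mathcal{W}_k$ with a letter containing $P_k$ is the one-letter word
$C_k$. So $y=_\thT P_{k-1}$ and $z=a_{k+1}$.

The $a_{n+1}$-word of $P_{n+1}$ is $C_n$. It therefore suffices to show
that $\mathcal{W}_n$ is closed under the changes in
Lemma~\ref{lem:moves}. Consider a word of $\mathcal{W}_n$ with letters
$C_k,B_k,\ldots,B_{n-1}$.

The only two of these letters that can have a common member are $C_k$
and $B_k$, and that member is $P_k$. Swapping them gives a word of
$\mathcal{W}_n$. Merging them replaces them by $C_{k+1}$, and again
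gives a word of $\mathcal{W}_n$.

A letter can be cut only if one of its members is not an atom and
contains all the atoms of the other. This excludes every $B_j$, and
also $C_1$. For $C_k$ with $k\geq2$, it forces $x=_\thT P_{k-1}$ and
$P_k=_\thT f(P_{k-1},y,z)$. By \eqref{eq:unique}, the cut replaces
$C_k$ by $C_{k-1}B_{k-1}$ or by $B_{k-1}C_{k-1}$. In both cases the
result is in $\mathcal{W}_n$.
\end{proof}

\begin{theorem}\label{thm:synT}
The syntactic type of $\thT$ is infinite.
\end{theorem}

\begin{proof}
By \eqref{eq:pivot}, for $k\geq1$ and every term $w$ we have
\[
 f(P_{k+1},P_k,w)=_\thT f(P_k,P_{k-1},f(P_k,a_{k+1},w)).
\]
Applying this for $k=n-1,\ldots,1$ gives
$P_{n+1}=_\thT f(P_1,P_0,w_n)$ for a term $w_n$ that contains
$a_{n+1}$. The $a_{n+1}$-words of these two terms begin with $C_n$ and
$C_1$, respectively. In any proof of their equality, all the words lie
in $\mathcal{W}_n$. The changes found in the proof of
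Lemma~\ref{lem:words} alter the index of the first letter by at most
one, and only root steps can alter that letter. Hence the proof has at
least $n-1$ root steps.
\end{proof}

\section{The syntactic type of distributivity}\label{sec:dist}

Terms are now built from $+$ and $*$. A term is a \emph{sum} or a
\emph{product} according to its root symbol. We first describe when two
products are $\thD$-equal, following the unique factorization idea of
\cite{Con93,SS98}.

\subsection{An algebra of values}\label{sec:values}

Let $\mathcal{N}_0$ be the trivial monoid. Let $\mathcal{N}_{i+1}$ be
the free commutative monoid generated by the formal pairs
$\langle m,n\rangle$, where $m,n\in\mathcal{N}_i$ are coprime. These
monoids form an increasing chain, whose union $\mathcal{N}$ is again
free commutative. We call its elements \emph{multipliers} and its
generators \emph{primes}. We put
\[
 m\oplus n=d\,\langle m/d,\,n/d\rangle,\qquad\text{where } d=\gcd(m,n).
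\]

\begin{definition}[Cores and values]
A \emph{value} is a pair, written $mp$, of a multiplier $m$ and a core
$p$. \emph{Cores} are formal expressions of three kinds, defined
inductively:
\begin{itemize}
\item atoms;
\item \emph{product cores} $p\circ q$, where $p$ and $q$ are cores;
\item \emph{sum cores} $\langle mp,nq\rangle$, where $m$ and $n$ are
coprime, and $p$ and $q$ are different cores that are not product cores
with the same left component or the same right component.
\end{itemize}
We put $k(mp)=(km)p$ and $mp*nq=(mn)(p\circ q)$. The sum of two values
is defined by recursion on their cores:
\[
 mp+nq=
 \begin{cases}
 (m\oplus n)\,p & \text{(a) if } p=q,\\
 (mp'+nq')*1r & \text{(b) if } p=p'\circ r,\ q=q'\circ r,\ p'\neq q',\\
 1r*(mp'+nq') & \text{(c) if } p=r\circ p',\ q=r\circ q',\ p'\neq q',\\
 d\,\langle (m/d)p,\,(n/d)q\rangle & \text{(d) otherwise, with }
   d=\gcd(m,n).
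 \end{cases}
\]
The value $\val(t)$ of a term is computed with these operations,
starting from $\val(a)=1a$ for each atom $a$.
\end{definition}

\begin{lemma}\label{lem:values}
\begin{enumerate}
\item For all values $x,y$ and multipliers $k$, we have
$k(x+y)=kx+ky$.
\item If $p\neq q$, the multiplier of $mp+nq$ is $\gcd(m,n)$.
\item If $s=_\thD t$, then $\val(s)=\val(t)$.
\item Every value is the value of a term.
\end{enumerate}
\end{lemma}

\begin{proof}
Points~1 and~2 follow by induction along the definition of the sum,
using $\gcd(km,kn)=k\gcd(m,n)$.

For point~3, let $x=mp$, $y=nq$ and $z=kr$. Then $x*z+y*z$ is computed
by (a) if $p=q$, and by (b) otherwise. In both cases it equals
$(kx+ky)*1r$, which is $(x+y)*z$ by point~1. The other axiom is
symmetric.

For point~4, the values of terms are closed under $+$ and $*$. They are
also closed under multiplication by $k\in\mathcal{N}_i$, by induction
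on $i$, because $\langle m,n\rangle x=mx+nx$ for every prime
$\langle m,n\rangle$. Now use induction on cores, noting that
$1(p\circ q)=1p*1q$, and that $1\langle x,y\rangle=x+y$ for every sum
core $\langle x,y\rangle$.
\end{proof}

\begin{proposition}\label{prop:products}
If $s$ and $t$ have the same value and its core is a product core, then
$s=_\thD t$.
\end{proposition}

\begin{proof}
Write $s\approx t$ if $s*u=_\thD t*u$ and $u*s=_\thD u*t$ for all terms
$u$. This equivalence contains $=_\thD$, and it is compatible with $+$
by distributivity. Moreover,
\begin{equation}\label{eq:approx}
 s\approx s' \text{ and } t\approx t'
 \quad\text{imply}\quad s*t=_\thD s'*t'.
\end{equation}
So $\approx$ is a congruence. Let $Q$ be the quotient algebra.

A \emph{shape} is a term $\tau$ built from $+$ and a single variable,
and $\tau[t]$ is the result of substituting $t$ for that variable. By
distributivity,
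\begin{equation}\label{eq:shape}
 \tau[s]*t=_\thD\tau[s*t]=_\thD s*\tau[t].
\end{equation}
It follows that $\tau[s+t]\approx\tau[s]+\tau[t]$: multiplied by $u$ on
the right, both sides become equal to $(s+t)*\tau[u]$, and similarly on
the left. Thus each shape acts on $Q$ by a map that preserves $+$, and
that therefore commutes with the action of every shape. These maps form
a commutative monoid, closed under pointwise sum. Hence we can let each
multiplier act on $Q$ as a shape, by defining
$\langle m,n\rangle\xi=m\xi+n\xi$ recursively for primes and extending
multiplicatively. For $\xi,\eta\in Q$ we then have
\[
 k(\xi+\eta)=k\xi+k\eta,\qquad
 (k\xi)*\eta=k(\xi*\eta)=\xi*(k\eta),\qquad
 (m\oplus n)\xi=m\xi+n\xi .
\]

Define a map $\varphi$ from cores and values to $Q$. It sends each atom
to its class, and
\[
 \varphi(p\circ q)=\varphi(p)*\varphi(q),\qquad
 \varphi(\langle x,y\rangle)=\varphi(x)+\varphi(y),\qquad
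 \varphi(mp)=m\,\varphi(p).
\]
By the second of the three identities above, $\varphi$ preserves the
product of values. It also preserves their sum: case (a) is the third
identity, case (d) follows from the first, and cases (b) and (c) follow
by induction and distributivity. So $\varphi(\val(t))$ is the class of
$t$ in $Q$.

We can now prove the statement for two products. Let $\val(t_1)=mp$ and
$\val(t_2)=nq$. Let $\hat q$ be a term in the class $\varphi(q)$, and
let $\tau$ be a shape that acts as $n$. Then $t_2\approx\tau[\hat q]$,
and \eqref{eq:approx} and \eqref{eq:shape} give
\[
 t_1*t_2=_\thD t_1*\tau[\hat q]=_\thD\tau[t_1]*\hat q .
\]
The two factors on the right have classes $mn\,\varphi(p)$ and
$\varphi(q)$. By \eqref{eq:approx}, the $\thD$-class of $t_1*t_2$ is
therefore determined by its value $(mn)(p\circ q)$.

It remains to show that every term $t$ whose value has a product core
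is $\thD$-equal to a product. We use induction on $t$, and only the
case $t=t_1+t_2$ needs an argument. Its value is computed by (a), (b)
or (c). So the cores of $\val(t_1)$ and $\val(t_2)$ are product cores
with a common component, say the right component $r$. By
Lemma~\ref{lem:values}(4), there are terms $u_1$, $u_2$ and $w$ with
$\val(w)=1r$ and $\val(u_i*w)=\val(t_i)$. By induction each $t_i$ is
$\thD$-equal to a product, and so $t_i=_\thD u_i*w$ by the previous
paragraph. Hence $t=_\thD(u_1+u_2)*w$.
\end{proof}

\subsection{Three root steps suffice}

Let $\thD^+$ be the presentation obtained by adding to $\thD$ the
identity
\begin{equation}\label{eq:square}
 x*(u+v)+y*(u+v)=(x+y)*u+(x+y)*v,
\end{equation}
both sides of which are $\thD$-equal to $(x+y)*(u+v)$. The
\emph{distance} between two $\thD$-equal terms is the least number of
root steps in a $\thD^+$-proof of their equality.

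Fix a value $z=m(p\circ q)$. A \emph{split} of $z$ is a pair $(x,y)$ of
values with $x+y=z$. The split of a sum $t_1+t_2$ of value $z$ is
$(\val(t_1),\val(t_2))$. Splits are of three kinds, according to
whether $x+y$ is computed by (a), (b) or (c). By
Lemma~\ref{lem:values}(1,2), they have the following forms.
\begin{itemize}
\item A \emph{prime split} is determined by a prime
$\pi=\langle k_1,k_2\rangle$ dividing $m$. Its components are
$(mk_1/\pi)(p\circ q)$ and $(mk_2/\pi)(p\circ q)$.
\item A \emph{left split} is $(x'*mq,\ y'*mq)$, where $x'$ and $y'$
have different cores and $x'+y'=1p$.
\item A \emph{right split} is $(mp*u',\ mp*v')$, where $u'$ and $v'$
have different cores and $u'+v'=1q$.
\end{itemize}
In each case both components have product cores. By
Proposition~\ref{prop:products}, two sums with the same split have
$\thD$-equal arguments, and so they are at distance $0$.

\begin{lemma}\label{lem:cross}
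Two sums of value $z$ whose splits are not both left and not both right
are at distance at most $1$.
\end{lemma}

\begin{proof}
We may assume that the splits differ, that the first is left or prime,
and that the second is right or prime. The first can be written as
\[
 \bigl(x'*(m/k)q,\ y'*(m/k)q\bigr)\qquad\text{with } x'+y'=kp .
\]
For a left split take $k=1$, and for a prime split take
$k=\pi=\langle k_1,k_2\rangle$, $x'=k_1p$ and $y'=k_2p$. In the same
way, the second split can be written as
\[
 \bigl((m/l)p*u',\ (m/l)p*v'\bigr)\qquad\text{with } u'+v'=lq,
\]
where $l$ is $1$ or the prime of that split. If $k$ and $l$ are both
primes, they are different. In all cases, then, $kl$ divides $m$. Put
$d=m/(kl)$, and substitute in \eqref{eq:square} terms of values $dx'$,
$dy'$, $u'$ and $v'$ for $x$, $y$, $u$ and $v$. The two sides become
sums with the two given splits, and they are connected by one root
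step.
\end{proof}

\begin{lemma}\label{lem:same}
Suppose that $z$ has two different left splits. Then every product of
value $z$ is at distance at most $1$ from every sum of value $z$ with a
left split. The same holds for right splits.
\end{lemma}

\begin{proof}
Consider the equation $x'+y'=1p$, for values $x'$ and $y'$ with
different cores. It has no solution if $p$ is an atom. If $p$ is a sum
core, case (d) must apply, and there is only one solution. Hence $p$ is
a product core.

Let $t_1*t_2$ have value $z$, so that $\val(t_1)=kp$ and $\val(t_2)=lq$
with $kl=m$. Given a left split $(x'*mq,\ y'*mq)$, take terms $u$ and
$v$ of values $kx'$ and $ky'$. Then $\val(u+v)=kp$, and
$t_1=_\thD u+v$ by Proposition~\ref{prop:products}. Steps below the
root turn $t_1*t_2$ into $(u+v)*t_2$. One root step then gives
$u*t_2+v*t_2$, which has the given split. The case of right splits is
symmetric.
\end{proof}

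\begin{proposition}\label{prop:upper}
Any two $\thD$-equal terms are at distance at most $3$.
\end{proposition}

\begin{proof}
Take a $\thD$-proof of $s=t$. We may assume that it has a root step.
Then one of its terms is a product, so the common value $z$ has a
product core. Also $s$ and $t$ contain $+$, since both sides of each
axiom do. An easy induction shows that every term containing $+$ is
$\thD$-equal to a sum. Applying this to one factor, we see that a
product containing $+$ is at distance at most $1$ from a sum.

Choose sums $s'$ and $t'$ at distance at most $1$ from $s$ and $t$,
respectively, with $s'=s$ if $s$ is a sum. If $s'$ and $t'$ have the
same split, or if Lemma~\ref{lem:cross} applies to them, we are done.
Otherwise their splits are different and are both left or both right,
so Lemma~\ref{lem:same} applies. If $s$ is a product, it is at distance
at most $1$ from $t'$. If $s$ is a sum, it is at distance at most $2$
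from $t'$, by way of any product of value $z$. In both cases the
distance from $s$ to $t$ is at most $3$.
\end{proof}

\subsection{Two root steps do not suffice}

\begin{proposition}\label{prop:lower}
In every finite presentation $E$ of $\thD$, some equality needs at
least three root steps.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:present}, there is $K$ such that every $E$-step can
be replaced by at most $K$ $\thD$-steps. Define shapes by $\kappa_0=x$
and $\kappa_{i+1}=\kappa_i+x$. Choose $n>m>K$ and variables $a$ and
$b$, and put
\[
 s=\kappa_n[\kappa_m[a]]*b,\qquad t=\kappa_m[\kappa_n[a]]*b .
\]
By \eqref{eq:shape},
\[
 s=_\thD\kappa_m[a]*\kappa_n[b]=_\thD\kappa_m[a*\kappa_n[b]]
 =_\thD\kappa_m[\kappa_n[a]*b]=_\thD t .
\]

We first describe the terms close to $s$. In
$w=\kappa_n[\kappa_m[a]]$, every sum at depth less than $K$ has two
different arguments. We claim that every term reached from $s=w*b$ in
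$j\leq K$ $\thD$-steps has the form
\[
 C[w_1*b,\ldots,w_k*b],\qquad\text{where } w=C[w_1,\ldots,w_k]
\]
and the context $C$ consists of holes and at most $j$ symbols $+$.
Indeed, no instance of $x*(y+z)$ occurs in such a term. An instance of
$x*y+x*z$ would require two equal arguments of a sum of $w$ at depth
less than $K$. So only the axiom $(x+y)*z=x*z+y*z$ applies, and it adds
one symbol to $C$ or removes one. This proves the claim.

A term within $K$ $\thD$-steps of $s$ is therefore either $s$ itself or
a sum whose right argument is $\thD$-equal to $\kappa_m[a]*b$. In the
same way, a term within $K$ $\thD$-steps of $t$ is either $t$ itself or
a sum whose right argument is $\thD$-equal to $\kappa_n[a]*b$.

Now suppose that an $E$-proof of $s=t$ has at most two root steps. A
term without $*$ is $\thD$-equal only to itself, so steps below the
root change neither $s$ nor $t$. Hence there are terms $s'$ and $t'$,
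at most one $E$-step away from $s$ and $t$ respectively, that are
connected without root steps. They have the same root symbol and
$\thD$-equal arguments. If they are products, then $s'=s$ and $t'=t$,
and so $\kappa_n[\kappa_m[a]]$ and $\kappa_m[\kappa_n[a]]$ are the same
term, which is false. If they are sums, then
$\kappa_m[a]*b=_\thD\kappa_n[a]*b$. Evaluating in the natural numbers
at $a=b=1$ gives $m+1=n+1$, which is false as well.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} together give the
last answer.

\begin{theorem}\label{thm:synD}
The syntactic type of two-sided distributivity is three.
\end{theorem}

\section*{Conclusions and future work}

We have answered the questions of Kirchner and Zhang. Unification
modulo the medial law is undecidable and infinitary, the medial law and
three-way commutativity have infinite syntactic type, and
distributivity has syntactic type three. In particular, one binary
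symbol and one linear axiom that exchanges two variables are enough to
make the solvability of a single equation without constants
undecidable.

The number of variables in Theorem~\ref{thm:undec} comes from a
Diophantine representation of an undecidable set, and we have not tried
to reduce it. It would be interesting to know how few variables
suffice, and what happens when each variable may occur at most twice.
Our reduction also relies on the difference between left and right
turns. It does not apply once commutativity is added to the medial law,
since the weights $\alpha$ and $\beta$ must then be identified and the
leftmost branch is no longer invariant.

\end{document}
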